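\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathsf i}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\se}{\mathsf e}
\newcommand{\sm}{\mathsf m}
\newcommand{\sw}{\mathsf w}
\newcommand{\sft}{\mathsf t}
\newcommand{\sS}{\mathsf S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\LL}{\mathrm L}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
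\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\title[Optimal test functions for $\beta$-Krawtchouk corners processes]{The optimal Sobolev class for the global fluctuations of $\beta$-Krawtchouk corners processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimitrov and Knizel proved that the height function of the $\beta$-Krawtchouk corners process, paired with entire functions, has Gaussian free field fluctuations. We determine how rough the test functions can be inside the liquid region. The answer depends on the arithmetic of $\theta=\beta/2$. If $\theta=p/q$ in lowest terms and $0\le\sigma<1/2$, convergence of all moments holds on $H^{-\sigma}$ if and only if $\sigma\le1/(pq)$. If $\theta$ is irrational, it holds on $\LL^2$ and on no Sobolev space of negative order. The main tool is an expansion of the microscopic particle density in exponentials of the height function, which we derive from the discrete loop equations.
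\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Preface}
The $\beta$-Krawtchouk corners process is a random interlacing array that depends on $\theta=\beta/2>0$ and an integer $K$. It was introduced by Dimitrov and Knizel \cite{DK}, whose main theorem says that its centered height function converges to a pull-back of the Gaussian free field (GFF) as $K\to\infty$. In that theorem horizontal slices of the height function are integrated against entire functions. A slice of the GFF, on the other hand, can be paired with distributions of class $H^{-1/2}$. This paper finds the exact Sobolev order at which the theorem stops being true. Although the limiting field does not depend on $\theta$, this order is discontinuous at every rational $\theta$.

\subsection{The model}
The process is a random sequence of interlacing partitions $\lambda^1\preceq\lambda^2\preceq\cdots$, where $\lambda^n$ has at most $n$ parts, each at most $K$. We describe level $n$ by
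$$x_i=\lambda_i^n-i\theta-K/2+\theta(n+1)/2\quad(1\le i\le n),\qquad N=(K+n\theta)/2.$$
Its law is proportional to
\begin{equation}\label{law}
\prod_{i<j}\frac{\Gamma(x_i-x_j+1)\Gamma(x_i-x_j+\theta)}{\Gamma(x_i-x_j)\Gamma(x_i-x_j+1-\theta)}\prod_{i=1}^n\frac1{\Gamma(N+x_i+1-\frac\theta2)\Gamma(N-x_i+1-\frac\theta2)}.
\end{equation}
Given $\lambda^n$, the lower levels have law $\prod_{j\le n}J_{\lambda^j/\lambda^{j-1}}(1)/J_{\lambda^n}(1^n)$, where $J$ denotes Jack polynomials with parameter $\theta$; see \cite[Sections 1.2 and 2]{DK}.

For $s>0$ take $n=\lceil sK/\theta\rceil$. The height function is $\mathcal H_K(x,s)=\#\{i:x_i\ge Kx\}$. For a real test function $f$ with primitive $F$ put
\begin{equation}\label{pair}
X^K(f,s)=\sqrt{\theta\pi}\int_\R\big(\mathcal H_K(x,s)-\E\mathcal H_K(x,s)\big)f(x)\,dx=\sqrt{\theta\pi}\sum_{i=1}^n\big(F(x_i/K)-\E F(x_i/K)\big).
\end{equation}
Apart from \eqref{law}, the only property of the process that we use is the following.

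\begin{theorem}[{\cite[Theorem 1.5]{DK}}]\label{DKthm}
For $s_1,\dots,s_m>0$ and entire $f_1,\dots,f_m$, the variables $X^K(f_i,s_i)$ converge jointly, in the sense of moments, to a centered Gaussian vector with covariance
$$-\frac1{2\pi}\int_{-\sqrt{s_i}}^{\sqrt{s_i}}\int_{-\sqrt{s_j}}^{\sqrt{s_j}}f_i(x)f_j(y)\log\left|\frac{\Omega(x,s_i)-\Omega(y,s_j)}{\Omega(x,s_i)-\overline{\Omega(y,s_j)}}\right|dy\,dx,\qquad\Omega(x,s)=x+\ii\sqrt{s-x^2}.$$
\end{theorem}

Expanding the logarithm in a Fourier series rewrites this covariance as
\begin{equation}\label{cov}
\frac\pi4\sum_{k\ge1}k\left(\frac{s_i\wedge s_j}{s_i\vee s_j}\right)^{k/2}\mathsf c_k(f_i,s_i)\,\mathsf c_k(f_j,s_j),\qquad\mathsf c_k(f,s)=\frac2\pi\int_0^\pi F(\sqrt s\cos t)\cos kt\,dt.
\end{equation}

\subsection{Main results and methods}
The liquid region meets level $s$ in $(-\sqrt s,\sqrt s)$. For $0\le\sigma<1/2$ let $\mathcal T_s^\sigma$ be the set of sums $f_1+f_2$, where $f_1\in\LL^2_{\rm loc}(\R)$, and $f_2\in H^{-\sigma}(\R)$ has compact support in $(-\sqrt s,\sqrt s)$. Such a distribution has a continuous primitive, so \eqref{pair} makes sense. Define
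$$\Delta=\Delta(\theta)=\begin{cases}1/(pq)&\text{if $\theta=p/q$ with $p,q$ coprime positive integers},\\0&\text{if $\theta$ is irrational}.\end{cases}$$

\begin{theorem}\label{main}
Fix $\theta>0$ and $\sigma\in[0,1/2)$.
\begin{enumerate}
\item[(a)] Suppose $\sigma\le\Delta(\theta)$. For any $s_1,\dots,s_m>0$ and $f_i\in\mathcal T_{s_i}^\sigma$, the variables $X^K(f_i,s_i)$ converge jointly, in the sense of moments, to a centered Gaussian vector with covariance \eqref{cov}.
\item[(b)] Suppose $\sigma>\Delta(\theta)$. For any $s>0$ and any compact interval $I\subset(-\sqrt s,\sqrt s)$ of positive length, there is $f\in H^{-\sigma}(\R)$, supported in $I$, with $\limsup_K\operatorname{Var}X^K(f,s)=\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Step functions do not belong to $H^{1/2}$, so the pairing \eqref{pair} is not defined on $H^{-1/2}$. The theorem thus decides every exponent, including the critical one. In terms of linear statistics, the central limit theorem holds for all $F\in H^r$ supported in the liquid region, $r>1/2$, exactly when $r\ge1-\Delta(\theta)$. For rational $\theta$ we do not treat singularities worse than $\LL^2$ on or outside the arctic boundary. For irrational $\theta$ no restriction on the support is involved.
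\end{remark}

\begin{remark}
Here is a heuristic explanation of $\Delta$. The position $x_i$ modulo $1$ determines $i\theta$ modulo $1$. A test function that oscillates on the lattice scale can therefore detect $e^{2\pi\ii\delta\mathcal H_K}$ for $\delta\in\Z+\theta\Z$. For the GFF, macroscopic averages of this exponential have size $K^{-\delta^2/\theta}$, and $\Delta$ is the infimum of $\delta^2/\theta$ over non-zero $\delta\in\Z+\theta\Z$.
\end{remark}

Gaussian fluctuations of discrete $\beta$-ensembles and related Jack processes, for analytic or polynomial test functions, are studied in \cite{BGG,Hu,DK,BoGG}, and rigidity was proved in \cite{GH}. We know of no earlier sharp regularity result for these models at general $\theta$. For continuous ensembles the question goes back to Johansson \cite{Jo}. See \cite{SW,LS} for Wigner matrices, \cite{La,FTW,Go} for circular $\beta$-ensembles and \cite{Zh} for Gaussian ones.

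The core of our proof is Theorem \ref{OPE}. For $\theta=p/q$ it writes the Stieltjes transform of the particles, down to the lattice scale, as a finite combination of exponentials of a smoothed height function, plus a weakly correlated remainder. Expansions of this type were proposed in physics by Haldane \cite{Ha}. We obtain ours from a closed system of difference equations for a product of $p$ characteristic polynomials of the particles and $q$ characteristic polynomials of the holes. The continuous counterpart of this system, with its exponential branches at infinity, was used by Bourgade and Huang \cite{BH} to characterize the Sine$_\beta$ process for rational $\beta$; see also \cite{Ok} for correlations at rational $\beta$. Here we need a quantitative stability estimate for the system, the exact order of the leading coefficients, and a proof that they do not vanish.

Other ingredients also have precedents. Our loop equation is a form of the Nekrasov equation of \cite{BGG}, with rates built from Kerov's transition measures \cite{Ke}. Deriving an optimal local law from high moments follows \cite{BMP}. A spectral gap is read off from polynomials as in the continuous setting of \cite{CL}. The decomposition of a test function into Poisson integrals is from \cite{SW,LS}.

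\subsection{Paper outline}
Section \ref{S2} contains a priori bounds and the estimate for $\LL^2$ test functions. Section \ref{S3} studies the loop equations with complex weights on mesoscopic scales. Section \ref{S4} proves the expansion for rational $\theta$. Parts (a) and (b) of Theorem \ref{main} are proved in Sections \ref{S5} and \ref{S6}.

\section{Loop equations and a priori bounds}\label{S2}

This section sets up the loop equations and draws from them the moment bounds used later. From now on $s$ is fixed, $n=\lceil sK/\theta\rceil$ and $K$ is large. We write $\|X\|_k=(\E|X|^k)^{1/k}$, $\Cov(X,B)=\E XB-\E X\,\E B$ and $\eta(z)=|\Im z|$. Constants in $O(\cdot)$ and $\lesssim$ may depend on $\theta$, $s$ and on fixed parameters such as $k,\kappa,\varrho,M,\epsilon$ below. The exponent $C_0$ may grow from line to line, but \emph{it never depends on $M$ or $\epsilon$}.

\subsection{Particles, holes and jumps}
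Put
$$\sa=\sqrt{Kn\theta},\qquad\sfb=(K-n\theta)/2,\qquad\vartheta=(1-\theta)/2,\qquad\Sigma=\textstyle\sum_ix_i,$$
so that $N^2=\sa^2+\sfb^2$. The intervals of length $\theta$ centered at the particles $x_i$ have disjoint interiors. Call their union $\mathcal P$. The rest of $[-N,N]$ splits into $K$ unit intervals, whose centers $y_j$ we call holes. Let
$$\psi(z)=\prod_i(z-x_i),\qquad\psi^*(z)=\prod_j(z-y_j),\qquad G=\psi'/\psi.$$
Since $\frac{\psi(z+\theta/2)\psi^*(z+1/2)}{\psi(z-\theta/2)\psi^*(z-1/2)}=\frac{z+N}{z-N}$, we can define
\begin{equation}\label{UD}
\begin{split}
U(v)&=(N-v+\vartheta)\frac{\psi(v-\frac12+\theta)}{\psi(v-\frac12)}=-(N+v-\vartheta)\frac{\psi^*(v+\frac\theta2-1)}{\psi^*(v+\frac\theta2)},\\
D(v)&=(N+v+\vartheta)\frac{\psi(v+\frac12-\theta)}{\psi(v+\frac12)}=-(N-v-\vartheta)\frac{\psi^*(v-\frac\theta2+1)}{\psi^*(v-\frac\theta2)}.
\end{split}
\end{equation}
These functions satisfy
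\begin{equation}\label{prod}
U(v+\vartheta)D(v-\vartheta)=N^2-v^2.
\end{equation}

We label the move $x_i\to x_i\pm1$ by its midpoint $c=x_i\pm\frac12$ and give it the rate
$$r^\pm(c)=\theta\Big(N\mp x_i-\frac\theta2\Big)\prod_{j\ne i}\frac{x_i-x_j\pm\theta}{x_i-x_j}.$$
The rate is positive if the move stays in the state space, and zero otherwise. Partial fractions and expansion at infinity give
\begin{equation}\label{hat}
\begin{gathered}
\hat U(v):=\sum_c\frac{r^+(c)}{v-c}=U(v)+v-\vartheta-\sfb,\qquad\hat D(v):=\sum_c\frac{r^-(c)}{v-c}=-D(v)+v+\vartheta+\sfb,\\
\sum_cr^\pm(c)=\sa^2/2\mp\theta\Sigma.
\end{gathered}
\end{equation}
A \emph{jump at $c$} is an allowed move to the right. It takes a particle from $c-\frac12$ to $c+\frac12$, and a hole from $c+\frac\theta2$ to $c-\frac\theta2$. For a function $X$ of the configuration let $X^c$ be its value after the jump, and $\nabla_cX=X^c-X$. For instance,
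\begin{equation}\label{jump}
\frac{U(v)^c}{U(v)}=\frac{(c-v)(c-v+1-\theta)}{(c-v-\theta)(c-v+1)}=1+\frac\theta{(c-v-\theta)(c-v+1)}.
\end{equation}
By \eqref{law}, a jump multiplies the probability of the configuration by $r^+(c)/r^-(c)^c$. Hence, for any deterministic $g$,
\begin{equation}\label{ibp}
\E\Big[X\sum_cr^-(c)g(c)\Big]=\E\Big[\sum_cr^+(c)g(c)X^c\Big].
\end{equation}
With $T=\hat U-\hat D=U+D-2\sfb-2\vartheta$ this gives the loop equation
\begin{equation}\label{loop}
\E[T(u)X]=-\E\sum_c\frac{r^+(c)\nabla_cX}{u-c}.
\end{equation}
Each interval $[j,j+1)$ contains at most one possible jump $c$, and $r^+(c)\le2|\hat U(j+\ii)|$. We set $|\nabla X|_j=|\nabla_cX|$, or $0$ if there is no such $c$.

We record three deterministic facts. First, the imaginary parts of $U,D,\hat U,\hat D$ have constant sign in each half-plane. By the Schwarz--Pick lemma each of these functions satisfies
\begin{equation}\label{SP}
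|h'(z)|\le|h(z)|/\eta(z).
\end{equation}
Second, let $W(z)=\int_{\mathcal P}\log(z-u)\,du$, and let $W^*$ be the same integral over $[-N,N]\setminus\mathcal P$. Logarithms are principal, and $\log\psi(z)$ means $\sum_i\log(z-x_i)$. Then $W+W^*$ is non-random and $W'(z)=\log U(z+\vartheta)-\log(N-z)$. Taylor expansion on each interval gives universal constants $\beta_j$ such that, for $M\ge1$ and $\eta=\eta(z)\ge\frac12$,
\begin{equation}\label{EM}
\theta\log\psi=W+\sum_{j=2}^M\beta_j\theta^jW^{(j)}+O(\eta^{-M}),\qquad\log\psi^*=W^*+\sum_{j=2}^M\beta_jW^{*(j)}+O(\eta^{-M}).
\end{equation}
Third, given non-real $z_1,\dots,z_m$, let $\cD_\gamma$ be the union of the discs $|v-z_a|\le\gamma\eta(z_a)$. For fixed $0\le\gamma<\gamma'\le\frac12$,
\begin{equation}\label{discs}
|u-v|\gtrsim\eta(u)+\eta(v)\quad(u\in\cD_\gamma,\ v\in\partial\cD_{\gamma'}),\qquad\oint_{\partial\cD_{\gamma'}}\frac{|dv|}{\eta(v)}\lesssim1.
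\end{equation}
If $g$ is holomorphic off the interior of $\cD_{\gamma'}$ and $g(\infty)=0$, Cauchy's formula gives
\begin{equation}\label{contour}
\sum_cr^+(c)g(c)=-\frac1{2\pi\ii}\oint_{\partial\cD_{\gamma'}}\hat U(v)g(v)\,dv.
\end{equation}

\subsection{Moment bounds}
Fix a small $\kappa>0$, which we decrease when necessary, and let
$$\mathcal J=[-(1-\kappa)\sa,(1-\kappa)\sa],\qquad\cB=\{z:\Re z\in\mathcal J,\ 1\le\eta(z)\le K/\kappa\}.$$
Let $Q(z)=\sqrt{z^2-\sa^2}$, with $Q(z)\sim z$ at infinity, and put $U_*=\sfb-Q$, $D_*=\sfb+Q$. On $\cB$ each of $|\Im Q|,|U_*|,|D_*|$ is of order $K$. Finally, set
$$\Lambda=\log\psi-\E\log\psi,\qquad\Lambda^*=\log\psi^*-\E\log\psi^*,\qquad\Xi=\Lambda^*+\theta\Lambda.$$
By \eqref{EM}, $|\Xi(z)|\lesssim1/\eta(z)$.

\begin{proposition}\label{apriori}
Fix $k\ge1$ and $t\in\R$. For $\eta(z)\ge1$ we have $\|\hat U(z)\|_k+\|\hat D(z)\|_k\lesssim K$. For $z,w\in\cB$,
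\begin{gather}
\Big\|\frac{U(z)}{U_*(z)}-1\Big\|_k+\Big\|\frac{U_*(z)}{U(z)}-1\Big\|_k+\Big\|\theta G(z)-\log\frac{U_*(z)}{N-z}\Big\|_k\lesssim\frac1{\eta(z)},\label{local}\\
\E\exp\big(t\Re(\Lambda(z)-\Lambda(w))\big)\lesssim(2+|z-w|)^{C_0}.\label{expmom}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{SP} and the bound $|G(x+\ii\eta)-G(x+\ii)|+|\Im G(x+\ii\eta)|\lesssim1$ for bounded $\eta\ge1$, it suffices to treat heights at least $\eta_0$, a large constant. In Steps 1 and 2 we tilt the measure by $|\psi(z)/\psi(w)|^{t'}$ with $|t'|\le|t|$, and $\|\cdot\|$ is the $\LL^{2k}$ norm of the tilted probability measure. A jump multiplies the tilt by a factor $\phi(c)$. It extends holomorphically off unit segments centered at $z_a\in\{z,\bar z,w,\bar w\}$, and $|\phi(v)-1|\lesssim\sum_a|v-z_a|^{-1}$ away from them.

\step1 The constants in this step do not depend on $\eta_0$. Let
$$Y=K+\sup_{\eta(u)\ge\eta_0}\big(\|\hat U(u)\|+\|\hat D(u)\|\big).$$
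Points with $|u|\ge2N$ contribute $O(K)$, by \eqref{hat}. Take $|u|\le2N+K/\kappa$ with $\eta=\eta(u)\ge\eta_0$. By \eqref{loop}, the tilted expectation of $T(u)X$ equals that of
$$-X\sum_c\frac{r^+(c)(\phi(c)-1)}{u-c}-\sum_c\frac{r^+(c)\phi(c)\nabla_cX}{u-c}.$$
The first sum has norm $O(Y/\eta)$, by \eqref{SP}, \eqref{discs} and \eqref{contour} with discs around $u$ and the $z_a$. Choose $X=\bar T|T|^{2k-2}$, where $T=T(u)$. By \eqref{jump} and \eqref{prod}, $|\nabla_cT|\lesssim(|U(u)|+|D(u)|)|u-c|^{-2}$. Also $\sum_cr^+(c)|u-c|^{-3}\le|\hat U(u)|\eta^{-2}$. H\"older's inequality gives
$$\|T\|^{2k}\lesssim(Y/\eta)\|T\|^{2k-1}+(Y/\eta)^2(\|T\|+Y/\eta)^{2k-2},$$
so $\|T\|\lesssim Y/\eta$. By \eqref{prod} and \eqref{SP}, $|U(u)D(u)|\lesssim K^2$, whence $|U(u)|+|D(u)|\lesssim K+|T|$. Thus $Y\lesssim K+Y/\eta_0$. For large $\eta_0$ we get $Y\lesssim K$ and $\|T\|\lesssim K/\eta$.

\step2 Let $u\in\cB$, $\tilde U=U(u+\vartheta)$ and $\tilde D=D(u-\vartheta)$. By \eqref{prod},
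$$(\tilde U-U_*)(\tilde U-D_*)=\tilde U(\tilde U+\tilde D-2\sfb).$$
The imaginary parts of $\tilde U$ and $D_*$ have opposite signs, so $|\tilde U-D_*|\gtrsim K+|\tilde U|$. Step 1 and \eqref{SP} now give $\|\tilde U-U_*\|\lesssim K/\eta$. In the same way $\|\tilde D-D_*\|\lesssim K/\eta$. Since $U_*/\tilde U=\tilde D/D_*$, this bounds the first two terms in \eqref{local}. The third follows from $|\log v|\lesssim|v-1|+|v^{-1}-1|$ and $\theta G=W'+O(\eta^{-2})$. Taking $t'=0$ proves everything except \eqref{expmom}.

\step3 By conjugation we may assume $\Im z,\Im w>0$. The $t'$-derivative of $\log\E e^{t'\Re(\Lambda(z)-\Lambda(w))}$ is the tilted expectation of $\Re\int_w^z(G-\E G)\,du$. By Step 2 it is $O(\int|du|/\eta(u))$. Along a path that goes up, across and down, this is $O(\log(2+|z-w|))$.
\end{proof}

\subsection{Square integrable test functions}
Write $S(F)=\sum_i(F(x_i)-\E F(x_i))$.

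\begin{proposition}\label{L2}
For absolutely continuous $F$ we have $\|S(F)\|_k\lesssim K^{1/2}\|F'\|_{\LL^2[-N,N]}$.
\end{proposition}

\begin{proof}
The Markov chain with rates $r^\pm$ is irreducible and reversible. Let $\mathcal L$ be its generator and $P$ a symmetric polynomial of degree $d$ in the $x_i$. The formula for $\mathcal LP$ is a symmetric rational function with at most simple poles on the hyperplanes $x_i=x_j$, so it is a polynomial. Since $r^\pm\sim\mp\theta x_i$ under dilation, $(\mathcal L+2\theta d)P$ has degree less than $d$. Symmetric polynomials span the functions on the finite state space, so the spectrum of $\mathcal L$ lies in $-2\theta\Z_{\ge0}$. Therefore
$$2\theta\operatorname{Var}X\le\E\sum_cr^+(c)|\nabla_cX|^2.$$
Let $F$ be real with $K\|F'\|^2=1$, and $S=S(F)$. Then $|\nabla_cS|\le1$, and
$$\mathsf G:=\sum_cr^+(c)|\nabla_cS|^2\le2\sum_j|\hat U(j+\ii)|\int_{[j-1,j+2]\cap[-N,N]}|F'|^2$$
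has bounded moments by Proposition \ref{apriori}. Taking $X=S^k$ gives $\E S^{2k}\le(\E S^k)^2+O(\E[(1+|S|)^{2k-2}\mathsf G])$. H\"older's inequality and induction over $k=1,2,4,\dots$ finish the proof.
\end{proof}

By \eqref{ibp} with $X=g=1$ we have $\E\Sigma=0$. Hence $\|\Sigma\|_k\lesssim K$.

\section{Mesoscopic analysis}\label{S3}

Here we solve the loop equations in the presence of a complex weight, with errors relative to the mass of the weight. We then apply the result to exponentials of the height function.

\subsection{Complex weights}
Fix $\varrho\in(1,2]$, put $\varrho^*=2\varrho/(\varrho-1)$, and define the seminorm
$$[B]_z=\sum_{j\in\Z}\frac{\||\nabla B|_j\|_\varrho}{|j-z|}.$$
A \emph{weight} is a variable $\Phi=\exp\sum_{a=1}^m\big(e_a\Lambda(z_a)+e_a'\Xi(z_a)\big)$, where $z_a\in\cB$, and $m$ and the real numbers $e_a,e_a'$ are bounded. We call $e_a$ the charge at $z_a$. We have $\Phi^c=\phi(c)\Phi$, where $\phi$ is holomorphic off bounded horizontal segments centered at the $z_a$, and away from them
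\begin{equation}\label{phi}
\phi(v)=1+\sum_a\frac{e_a}{v-z_a}+O\Big(\sum_a|v-z_a|^{-2}\Big).
\end{equation}

\begin{proposition}\label{weight}
Fix $M\ge2$. Let $\Phi$ be a weight, $\eta_a=\eta(z_a)$, $L=\min_a\eta_a$, and let $B$ be any function of the configuration. Put
$$\langle X\rangle=\E[X\Phi B],\qquad Z=\langle1\rangle,\qquad\cE=\|\Phi\|_{\varrho^*}\Big(\sum_a\eta_a[B]_{z_a}+L^{-M}\|B\|_\varrho\Big).$$
Then $|\langle\Xi(z_a)\rangle|\lesssim|Z|/L+\cE$, and
\begin{equation}\label{response}
\langle\Lambda'(z_a)\rangle=-\frac Z\theta\sum_{b:\ \Im z_a\Im z_b<0}\frac{e_b}{z_a-z_b}+O\Big(\frac{|Z|}{\eta_aL}+\frac{|Z|}K+\frac\cE{\eta_a}\Big).
\end{equation}
If $B=1$, then also
\begin{equation}\label{sigma}
2\theta\langle\Sigma\rangle=-Z\sum_ae_a(z_a-Q(z_a))+O(K|Z|/L+K\cE).
\end{equation}
\end{proposition}

\begin{proof}
For bounded $L$ the claims follow from Section \ref{S2} and H\"older's inequality, so let $L$ be large. Put $\omega=U/U_*-1$. For small $\gamma>0$ let $\sm_j(\gamma)$ be the supremum of $|\langle\prod_i\eta(v_i)\omega(v_i)\rangle|$ over products of at most $j$ factors with $v_i\in\cD_\gamma$. Thus $\sm_0=|Z|$, and $\sm_j\lesssim L^M\cE$ by \eqref{local}.

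\step1 We show that $\sm_j(\gamma)\lesssim|Z|+\cE$. Let $\gamma<\gamma'$, $u\in\cD_\gamma$ and $\eta=\eta(u)$. Let $X=\prod_i\eta(v_i)\omega(v_i)$ have fewer than $j$ factors, with $v_i\in\cD_\gamma$. We apply \eqref{loop} to $X\Phi B$.

With $u'=u+2\vartheta$, \eqref{prod} gives $D(u)=(D_*(u)+O(1))/(1+\omega(u'))$. Expanding the geometric series,
$$T(u)=-2Q(u)\omega(u)+O(1)+O(1)\omega(u')+O(K)(\omega(u')-\omega(u))+\sum_{l=2}^MO(K)\omega(u')^l+\mathrm{Rem}.$$
The coefficients are non-random, and $\|\mathrm{Rem}\|_k\lesssim K\eta^{-M-1}$ by \eqref{local}. We bound the difference $\langle X\omega(u')\rangle-\langle X\omega(u)\rangle$ by Cauchy's estimate and obtain
\begin{equation}\label{lhs}
\langle XT(u)\rangle=-2Q(u)\langle X\omega(u)\rangle+O\big(\sm_{j-1}(\gamma)+K\eta^{-2}\sm_{j+M}(\gamma')+K\cE/\eta\big).
\end{equation}

On the other side, $\nabla_c(X\Phi B)=(\phi(c)X^c-X)\Phi B+\phi(c)X^c\Phi\nabla_cB$. The last term contributes $O(K\|\Phi\|_{\varrho^*}[B]_u)=O(K\cE/\eta)$, by H\"older's inequality and Proposition \ref{apriori}. By \eqref{jump}, the first term contributes minus the sum, over sets $J$ of indices, of
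$$\Big\langle\prod_{i\notin J}\eta(v_i)\omega(v_i)\prod_{i\in J}(1+\omega(v_i))\sum_cr^+(c)g_J(c)\Big\rangle,$$
where
$$g_\emptyset(c)=\frac{\phi(c)-1}{u-c},\qquad g_J(c)=\frac{\phi(c)}{u-c}\prod_{i\in J}\frac{\theta\eta(v_i)}{(c-v_i-\theta)(c-v_i+1)}\quad(J\neq\emptyset).$$
By \eqref{discs}, $|g_J(v)|\lesssim1/(\eta\,\eta(v))$ on $\partial\cD_{\gamma'}$ for every $J$. Insert
\begin{equation}\label{Uhat}
\hat U(v)=v-Q(v)-\vartheta+U_*(v)\omega(v)
\end{equation}
in \eqref{contour}. Each of the above terms is then $O\big(K\eta^{-1}(\sm_{j-1}(\gamma)+\sm_j(\gamma')/L)\big)$. Comparing with \eqref{lhs},
$$\sm_j(\gamma)\lesssim\sm_{j-1}(\gamma)+\sm_{j+M}(\gamma')/L+\cE.$$
By induction on $j$, $\sm_j(\gamma)\lesssim|Z|+\cE+\sm_{j+M}(\gamma')/L$. Iterating this $M$ times with increasing $\gamma$ proves the claim.

\step2 Repeat the computation with $X=1$. By Step 1, $\langle\hat U(v)\rangle=Z(v-Q(v))+O(K(|Z|+\cE)/L)$ on the contour. Using \eqref{phi} and taking residues, we find
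$$\langle\omega(u)\rangle=\frac Z{2Q(u)}\sum_be_b\Big(1-\frac{Q(u)-Q(z_b)}{u-z_b}\Big)+O\Big(\frac{|Z|}{\eta L}+\frac{|Z|}K+\frac\cE\eta\Big).$$
Here $Q(z_b)=\pm Q(u)+O(|u-z_b|)$, with the minus sign exactly when $u$ and $z_b$ lie in opposite half-planes. The case $\Phi=B=1$, with the single point $u$, gives $\E\omega(u)=O(\eta^{-2}+K^{-1})$.

The function $\xi=W'-\E W'$ is the centered version of $\log(1+\omega(\cdot+\vartheta))$. Expand the logarithm to order $M$. By \eqref{local} the remainder is $O(\eta^{-M-1})$ in every $\LL^k$. Step 1 and Cauchy's estimate give
$$\langle\xi(u)\rangle=\langle\omega(u)\rangle+O\big(|Z|(\eta^{-2}+K^{-1})+\cE/\eta\big),\qquad|\langle\xi^{(l)}(u)\rangle|\lesssim\eta^{-l-1}(|Z|+\cE).$$
By \eqref{EM}, $\theta\Lambda'-\xi$ and $\Xi$ are linear combinations of the $\xi^{(l)}$ with $l\ge1$, up to $O(\eta^{-M-1})$ and $O(\eta^{-M})$ respectively. This proves the first two claims.

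If $B=1$, then \eqref{ibp} with $g=1$ and \eqref{hat} give $2\theta\langle\Sigma\rangle=\langle\sum_cr^+(c)(\phi(c)-1)\rangle$. The same contour computation yields \eqref{sigma}.
\end{proof}

Taking $\Phi=1$ and centering $B$, we obtain for every fixed $M$ and $z\in\cB$ that
\begin{equation}\label{smooth}
|\Cov(G(z),B)|\lesssim[B]_z+\eta(z)^{-M}\|B\|_\varrho.
\end{equation}

\subsection{Exponentials of the height function}
Let $\theta=p/q$ in lowest terms. For a bounded integer $\nu$ and $\Im z\ge1$ define
$$V_\nu(z)=\exp\Big(\frac\nu q\big(\Lambda(z)-\Lambda(\bar z)\big)\Big).$$
Note that $\pi^{-1}\Im\Lambda(z)$ is the centered height function, smoothed at scale $\Im z$. We have $|V_\nu|=1$ and $|\nabla_cV_\nu(z)|\lesssim\eta(z)|c-z|^{-2}$.

\begin{lemma}\label{flow}
For $x+\ii R\in\cB$ and $1\le L\le R$,
$$\E[V_\nu(x+\ii L)V_{\nu'}(x+\ii R)]=\Big(\frac LR\Big)^{\nu^2\Delta}\Big(\frac{L+R}{2R}\Big)^{2\nu\nu'\Delta}e^{O(1/L+R/K)}\,\E V_{\nu+\nu'}(x+\ii R)+O(L^{-M}).$$
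\end{lemma}

\begin{proof}
Let $Z(\eta)$ be the left side with $\eta$ in place of $L$. The logarithmic derivative of $V_\nu(x+\ii\eta)$ in $\eta$ is $\ii\nu q^{-1}(\Lambda'(x+\ii\eta)+\Lambda'(x-\ii\eta))$. Since $1/(q^2\theta)=\Delta$, \eqref{response} gives
$$Z'(\eta)=\Big(\frac{\nu^2\Delta}\eta+\frac{2\nu\nu'\Delta}{\eta+R}+O(\eta^{-2}+K^{-1})\Big)Z(\eta)+O(\eta^{-M-1}).$$
Integrate this linear equation from $R$ down to $L$.
\end{proof}

\begin{lemma}\label{chaos}
Fix $\epsilon>0$ and $0<\alpha<\frac12$ with $\alpha\le\nu^2\Delta$. For $K^\epsilon\le L\le K$ and $g\in\LL^2(\mathcal J)$,
$$\Big\|\int g(x)V_\nu(x+\ii L)\,dx\Big\|_k\lesssim L^\alpha K^{1/2-\alpha}\|g\|_{\LL^2}.$$
\end{lemma}

\begin{proof}
Let $k$ be even, $u_1,\dots,u_k\in\mathcal J$ and $d_a=\min_{b\ne a}|u_a-u_b|$. In $Z=\E\prod_aV_{\pm\nu}(u_a+\ii L)$ raise the heights, one at a time, from $L$ to $L+d_a$. By \eqref{response},
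$$Z'=\big(\nu^2\Delta/\eta+O(d_a^{-1}+(\eta L)^{-1}+K^{-1})\big)Z+O(L^{-M}/\eta).$$
For large $M$ it follows that the initial value satisfies $|Z|\lesssim\prod_a(L/d_a)^\alpha$.

For almost every $(u_a)$, joining each point to its nearest neighbor produces a forest with one mutual pair in each component. Sum over the finitely many such graphs and integrate the leaves first. Each leaf costs $\sup_y\int|g(x)||x-y|^{-\alpha}dx\lesssim K^{1/2-\alpha}\|g\|$. Each mutual pair costs $\iint|g(x)g(y)||x-y|^{-2\alpha}dx\,dy\lesssim K^{1-2\alpha}\|g\|^2$.
\end{proof}

For $x\in\mathcal J$ and $2\le L\le K^{1/10}$ define
$$\cN(B)=[B]_{x+\ii}+(L^{-M}+K^{-1})\|B\|_\varrho.$$

\begin{lemma}\label{charge}
Let $\Phi$ be a weight with $\eta(z_a)=L$ and $|z_a-x|\le L^5$. Suppose its total charge is $\nu/q$ in the upper half-plane and $-\nu/q$ in the lower one. Then $Z_0=|\E[\Phi B]|$ and $Z_1=|\E[V_\nu(x+\ii L)B]|$ satisfy
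$$Z_0\lesssim L^{C_0}(Z_1+\cN(B)),\qquad Z_1\lesssim L^{C_0}(Z_0+\cN(B)).$$
\end{lemma}

\begin{proof}
Deform $\Phi$ into $V_\nu(x+\ii L)$ as follows. First send the $e_a'$ to zero. Then move each $z_a$ within its half-plane to height $L^5$, across to real part $x$, and back to height $L$. The charges sum to zero, so \eqref{expmom} gives $\|\Phi\|_{\varrho^*}\lesssim L^{C_0}$ and $\cE\lesssim L^{C_0}\cN(B)$ throughout. By Proposition \ref{weight}, $Z=\E[\Phi B]$ solves an equation $Z'=\alpha Z+O(L^{C_0}\cN(B))$. The explicit term in \eqref{response} contributes at most $C_0\log L$ to $\int|\alpha|$, and the error terms contribute $O(1)$. Apply Gr\"onwall's inequality in both directions.
\end{proof}

\section{Microscopic analysis for rational $\theta$}\label{S4}

Throughout this section $\theta=p/q$ in lowest terms and $x\in\mathcal J$. We prove the following expansion.

\begin{theorem}\label{OPE}
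Given $\varrho$ and $\kappa$ there are $C_0,\epsilon_0>0$, and for each large $M$ there is $L_0$, with the following property. If $\eta\ge1$ and $L_0\eta\le L\le K^{\epsilon_0}$, there are numbers $A_\nu=A_\nu(x,\eta,L)=O(L^{C_0})$ such that for all $B$
\begin{equation}\label{ope}
\Big|\Cov\Big(G(x+\ii\eta)-\sum_{0<|\nu|\le pq}A_\nu V_\nu(x+\ii L),\,B\Big)\Big|\lesssim L^{C_0}\cN(B).
\end{equation}
If $pq\ge3$, then moreover $|A_{\pm1}|\lesssim\eta^{-2}L^{-\Delta}$.
\end{theorem}

\subsection{A closed system of difference equations}
Let $L_0\le L\le K^{1/10}$ and $N_x=\sqrt{N^2-x^2}$. Write $U_*(x+\ii0)=N_xe^{-\ii\chi}$. Then $\sfb=N_x\cos\chi$, and $\chi$ stays in a compact subset of $(0,\pi)$. Let $m=p+q$ and
$$(\psi_a,e_a,h_a,\tau_a)=\begin{cases}(\psi,\ 1,\ \theta,\ \chi/\theta)&1\le a\le p,\\(\psi^*,\ -\theta,\ -1,\ \pi-\chi)&p<a\le m.\end{cases}$$
Observe that $\sum_ae_a=0$. For $\zeta\in\mathbb C^m$ put $z_a=x+\zeta_a$, $|\zeta|=\max_a|\zeta_a|$, $d(\zeta)=\min_{a\ne b}|\zeta_a-\zeta_b|$, and
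$$\Psi(\zeta)=C_x\prod_{a=1}^m\psi_a(z_a)\Big(\frac{N-x}{N+x}\Big)^{\zeta_a/(2|h_a|)},\qquad\sw(\zeta)=\exp\sum_a\tau_a|\Im\zeta_a|.$$
We only consider $|\zeta|\lesssim L^5$. If all $|\Im\zeta_a|\ge1$, then $\Psi(\zeta)=\Psi_*(\zeta)\Phi_\zeta$, where $\Psi_*$ is non-random and $\Phi_\zeta$ is the weight with charges $e_a$ and $e_a'=\mathbf 1_{a>p}$. We choose $C_x>0$ so that $|\Psi_*(\ii,\dots,\ii)|=1$. By \eqref{local} and \eqref{EM},
\begin{equation}\label{star}
\partial_a\log\Psi_*(\zeta)=-\ii\tau_a\sgn(\Im\zeta_a)+O(1/|\Im\zeta_a|).
\end{equation}
Conjugating a coordinate does not change $|\Psi_*|$. Integrating \eqref{star} up, across and down, and using \eqref{expmom}, we get
\begin{equation}\label{size}
L^{-C_0}\sw\lesssim|\Psi_*|\lesssim L^{C_0}\sw,\qquad\|\Psi(\zeta)\|_{\varrho^*}\lesssim L^{C_0}\sw(\zeta).
\end{equation}
The last bound also holds when some $|\Im\zeta_a|<1$, because the modulus of a real-rooted polynomial increases with $|\Im z|$.

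A jump multiplies $\Psi(\zeta)$ by
$$\phi(c)=\prod_a\frac{c-z_a^-}{c-z_a^+},\qquad z_a^\pm=z_a\pm e_a/2.$$
Let $\mathbf e_a$ be the coordinate vectors. By \eqref{UD}, up to non-random factors $1+O((1+|\zeta|)/K)$,
\begin{equation}\label{shift}
\Psi(\zeta)U(z_a^+)=\sgn(e_a)N_x\Psi(\zeta+h_a\mathbf e_a),\qquad\Psi(\zeta)D(z_a^-)=\sgn(e_a)N_x\Psi(\zeta-h_a\mathbf e_a).
\end{equation}
Suppose $d(\zeta)\ge d_0$, a large constant. For an index $a$ and a set $\mathcal I$ of indices with $a\notin\mathcal I$, let
$$g(c)=\frac1{c-z_a^-}\prod_{b\in\mathcal I}\frac{c-z_b^+}{c-z_b^-},\qquad\text{so that}\qquad g(c)\phi(c)=\frac1{c-z_a^+}\prod_{b\notin\mathcal I\cup\{a\}}\frac{c-z_b^-}{c-z_b^+}.$$
Let $\rho_b^-$ be the residue of $g$ at $z_b^-$, and $\rho_b^+$ that of $g\phi$ at $z_b^+$. Define
$$\mathcal M_{a,\mathcal I}F(\zeta)=\sum_{b\in\mathcal I\cup\{a\}}\sgn(e_b)\rho_b^-F(\zeta-h_b\mathbf e_b)+\sum_{b\notin\mathcal I}\sgn(e_b)\rho_b^+F(\zeta+h_b\mathbf e_b)-2\cos\chi\,F(\zeta).$$
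The residues depend only on the differences of the coordinates of $\zeta$, and $\rho_b^\pm=\mathbf 1_{b=a}+O(1/d(\zeta))$. Up to coefficients of size $O(1/d(\zeta))$, the operator $\sgn(e_a)\mathcal M_{a,\mathcal I}$ therefore equals
$$\mathcal K_aF(\zeta)=F(\zeta+h_a\mathbf e_a)+F(\zeta-h_a\mathbf e_a)-2\cos(\tau_ah_a)F(\zeta).$$

\begin{lemma}\label{system}
The function $F(\zeta)=\E[\Psi(\zeta)B]$ satisfies $|\mathcal M_{a,\mathcal I}F(\zeta)|\lesssim L^{C_0}\cN(B)\sw(\zeta)$ when $d(\zeta)\ge d_0$.
\end{lemma}

\begin{proof}
By continuity we may take the $z_b$ non-real. Apply \eqref{ibp} to $X=\Psi(\zeta)B$ and the above $g$:
$$\E\Big[\Psi B\Big(\sum_b\rho_b^+\hat U(z_b^+)-\sum_b\rho_b^-\hat D(z_b^-)\Big)\Big]=\E\sum_cr^+(c)g(c)\phi(c)\Psi\nabla_cB.$$
Since $\sum_b\rho_b^\pm=1$, \eqref{hat} shows that the inner bracket is $\sum_b\rho_b^+U(z_b^+)+\sum_b\rho_b^-D(z_b^-)-2\sfb+O(L^5)$. By \eqref{shift} and \eqref{size}, the left side equals $N_x\mathcal M_{a,\mathcal I}F+O(L^{C_0}\|B\|_\varrho\sw)$.

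If a jump at $c$ is possible, then $z_b^+-c$ is one of the linear factors of $\psi_b(z_b)$, for every $b$. Let $\zeta'$ be obtained from $\zeta$ by raising each $|\Im\zeta_b|$ to at least $1$. Monotonicity gives
$$|g(c)\phi(c)\Psi(\zeta)|\lesssim\frac{|\Psi(\zeta')|}{|c-x-\zeta_a'|}\lesssim\frac{L^5|\Psi(\zeta')|}{|c-x-\ii|}.$$
By H\"older's inequality the right side is $O(KL^{C_0}[B]_{x+\ii}\sw)$.
\end{proof}

\subsection{Stability of the system}
The next lemma is deterministic. It compares the values of an approximate solution near the origin with its values far from the real axis. The \emph{cube} at $\zeta$ is the set of the $2^m$ points $\zeta+\sum_{a\in J}|h_a|\mathbf e_a$.

\begin{lemma}\label{control}
Let $F$ be entire and $\se>0$. Suppose that for $|\zeta|\le L^5$ we have $|F|\le L^M\se\sw$, and $|\mathcal M_{a,\mathcal I}F|\le\se\sw$ for all $a,\mathcal I$ whenever $d(\zeta)\ge d_0$. Let $|\zeta|\le L/2$ and $d(\zeta)\ge2d_0$. There is $\zeta^0\in\R^m$ with $|\zeta^0|\lesssim L^4$ such that
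$$\mathsf C=\max_{\text{\rm cube at }\zeta}|F|/\sw,\qquad\mathsf V=\max_{\sft\in\{\pm1\}^m}|F(\zeta^0+\ii L\sft)|/\sw(\ii L\sft)$$
satisfy $\mathsf C\lesssim L^{C_0}(\mathsf V+\se)$. If $|\zeta|=O(1)$, then also $\mathsf V\lesssim L^{C_0}(\mathsf C+\se)$.
\end{lemma}

\begin{proof}
We first separate the points horizontally, and then move them vertically.

\step1 On a cube write $F(\zeta')=\sum_\sft k_\sft\exp(-\ii\sum_a\sft_a\tau_a\Re\zeta'_a)$. The numbers $\tau_a|h_a|$ stay in a compact subset of $(0,\pi)$. Hence the vector $\mathbf k=(k_\sft)$ is unique, and its norm is comparable to the maximum of $|F|$ on the cube. Shift the cube by $|h_a|\mathbf e_a$. At each vertex of the common face use $\mathcal M_{a,\mathcal I}$, with $\mathcal I$ chosen so that the neighbors in the directions $b\ne a$ lie in that face. Since $\mathcal K_a$ annihilates the exponentials, $\mathbf k$ changes by $O(|\mathbf k|/d+\se\sw)$, where $d$ is the current separation.

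Now move the points in rounds. In each round the $j$-th point from the left moves to the right by $jp$, which is a multiple of both $1$ and $\theta$, and the rightmost point moves first. The separation never falls below $2d_0$, and after $l$ rounds the real parts are at least $l$ apart. Stop after $\lceil L^4\rceil$ rounds, and let $\zeta^0$ be the real part of the final point. We have $\sum1/d\le C_0\log L$. So $\mathsf C$ and the corresponding maximum $\mathsf C'$ for the final cube satisfy
$$\mathsf C\lesssim L^{C_0}(\mathsf C'+\se),\qquad\mathsf C'\lesssim L^{C_0}(\mathsf C+\se).$$

\step2 Consider a single variable, and drop the index $a$. For an entire $g$ let $\|g\|_{(R)}=\sup_{|w|\le R}|g(w)|e^{-\tau|\Im w|}$, where $R$ is comparable to $L$. Let $Pg$ be the combination of $e^{\pm\ii\tau w}$ that agrees with $g$ at $0$ and $h$. We claim that $g_1=g-Pg$ satisfies
\begin{equation}\label{onevar}
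\|g_1\|_{(R/16)}\lesssim L^3\|\mathcal Kg\|_{(R)}+L^{-1}\|g\|_{(R)}.
\end{equation}
Clearly $\|g_1\|_{(R)}\lesssim\|g\|_{(R)}$. Solving the recurrence gives $|g_1(jh)|\lesssim L\|\mathcal Kg\|_{(R)}$ for $|jh|\le R$. Put $\gamma=\pi/|h|-\tau\gtrsim1$. For real $|w|\le R/4$ integrate
$$\frac{g_1(v)\,e^{-\gamma(v-w)^2/R}}{(v-w)\sin(\pi v/h)}$$
around the rectangle with horizontal sides $\Im v=\pm R/2$ and vertical sides through the odd multiples of $h/2$ nearest to $\pm R/2$. On this contour the integrand is
$$O\big(\|g\|_{(R)}e^{-\gamma|\Im v|/2-\gamma(\Re v-w)^2/R}\big),$$
which is exponentially small in $L$ relative to $\|g\|_{(R)}$. The residue theorem gives $|g_1(w)|\lesssim y:=L^2\|\mathcal Kg\|_{(R)}+L^{-2}\|g\|_{(R)}$.

Apply the two-constants theorem to $g_1(w)e^{\pm\ii\tau w}$ in the upper and lower half-discs of radius $R/4$. Seen from $|w|\le R/16$, the diameter has harmonic measure at least $\frac12$. Thus $\|g_1\|_{(R/16)}\lesssim y+(y\|g\|_{(R)})^{1/2}\lesssim Ly+\|g\|_{(R)}/L$, which is \eqref{onevar}.

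\step3 Let $H(w)=F(\zeta^0+w)$ and $\|H\|_{(R)}=\sup_{|w|\le R}|H|/\sw$, where $L\le R\lesssim L$. The separation is now at least $L^4/2$, so $\|\mathcal K_aH\|_{(R)}\lesssim L^{-4}\|H\|_{(2R)}+\se$. Let $P=P_1\cdots P_m$. Writing $1-P=\sum_aP_1\cdots P_{a-1}(1-P_a)$ and using \eqref{onevar},
$$\|H-PH\|_{(R)}\lesssim L^{-1}\|H\|_{(32R)}+L^3\se.$$
The function $PH$ is a combination of the exponentials $\exp(-\ii\sum_a\sft_a\tau_aw_a)$. At $w=\ii L\sft$ the one indexed by $\sft$ equals $\sw$, and the others are exponentially smaller. Therefore $\|PH\|_{(R)}\lesssim\mathsf V+\|H-PH\|_{(R)}$, and
$$\|H\|_{(R)}\lesssim\mathsf V+L^{-1}\|H\|_{(32R)}+L^3\se.$$
After $M$ iterations we get $\mathsf C'\le\|H\|_{(L)}\lesssim\mathsf V+L^3\se$.

If $|\zeta|=O(1)$, the coefficients of $PH$ are also controlled by its values on the final cube. The same argument then gives $\mathsf V\le\|H\|_{(L)}\lesssim\mathsf C'+L^3\se$. Step 1 completes the proof.
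\end{proof}

\subsection{Proof of Theorem \ref{OPE}}
For $\Im w\ge1$ define $\zeta^\circ=\zeta^\circ(w)$ by
\begin{equation}\label{string}
\zeta_i^\circ=w-i+\tfrac12\quad(1\le i\le p),\qquad\zeta_{p+j}^\circ=w-p+(j-\tfrac12)\theta\quad(1\le j\le q).
\end{equation}
At this point the change of $\sum_a\log\psi_a(z_a)$ under a jump telescopes to zero, because $q\theta=p$. The state space is connected, so this sum is non-random. Hence $\Psi(\zeta^\circ)=\Psi_*(\zeta^\circ)$.

\step1 We prove \eqref{ope}. We may assume $\E B=0$. Take $w=\frac12+\ii\eta$ and $F=\E[\Psi B]$. Then
$$\partial_1F(\zeta^\circ)=\Psi_*(\zeta^\circ)\,\E[G(x+\ii\eta)B].$$
Estimate the derivative by Cauchy's formula on the torus $|\zeta_a-\zeta_a^\circ|=2a(d_0+p)$, on which $d(\zeta)\ge2d_0$. By \eqref{size} and Lemma \ref{system}, Lemma \ref{control} applies at each point of the torus with $\se=O(L^{C_0}\cN(B))$. The weight $\Phi_{\zeta^0+\ii L\sft}$ has charge $\nu/q$ in the upper half-plane, for some integer $|\nu|\le pq$. By Lemma \ref{charge}, and since $\E[V_0B]=0$,
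$$|\E[G(x+\ii\eta)B]|\lesssim L^{C_0}\Big(\max_{0<|\nu|\le pq}|\E[V_\nu(x+\ii L)B]|+\cN(B)\Big).$$
By the Hahn--Banach theorem, a linear functional bounded by a sum of two seminorms is a sum of two functionals, each bounded by one of them. This gives \eqref{ope} with $A_\nu=O(L^{C_0})$. The conditions on $(x,(A_\nu))$ define a compact set, so the $A_\nu$ can be chosen measurable in $x$.

\step2 Let $pq\ge3$, so that $\Delta\le\frac13$. We bound $A_1(L)=A_1(x,\eta,L)$; the argument for $A_{-1}$ is the same. Write $V_\nu^R=V_\nu(x+\ii R)$ and
$$\Theta(R)=R^\Delta\Cov\big(G(x+\ii\eta),V_{-1}^R\big).$$
Let $C_1=(C_0+3)/\Delta$ with $C_0$ from Step 1, and take $\epsilon_0=1/(2C_1)$ and $M\ge2C_1$. Suppose $L^{C_1}\le R\le\min(L^{2C_1},K^{1/2})$. Then
$$\cN(V_{-1}^R)\lesssim R^{-1}\log R\lesssim R^{-2\Delta}.$$
Lemma \ref{flow} with $\nu'=0$ and upper height $K$ gives $|\E V_\nu^L|+|\E V_\nu^R|\lesssim R^{-\Delta}$ for $\nu\ne0$. A second application gives, for $\nu\neq0$,
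$$\Cov(V_\nu^L,V_{-1}^R)=\mathbf 1_{\nu=1}(4L/R)^\Delta(1+O(1/L))+O(LR^{-2\Delta}).$$
Inserting $B=V_{-1}^R$ in \eqref{ope}, we obtain
\begin{equation}\label{theta}
\Theta(R)=(4L)^\Delta A_1(L)(1+O(1/L))+O(L^{-2}).
\end{equation}

The left side does not involve $L$, so we can compare scales. Let $L_{(j)}=L^{2^{-j}}$ for $0\le j\le J$, where $L_{(J)}\in[L_0\eta,(L_0\eta)^2)$. Put $b_j=L_{(j)}^\Delta|A_1(L_{(j)})|$. The value $R=L_{(j)}^{C_1}$ is admissible in \eqref{theta} for both $L_{(j)}$ and $L_{(j+1)}$, so
$$b_j\le(1+O(1/L_{(j+1)}))\,b_{j+1}+O(L_{(j+1)}^{-2}).$$
Thus $b_0\lesssim b_J+\eta^{-2}$. Finally take $R=L_{(J)}^{C_1}$, so that $\eta^{C_1}\le R\lesssim\eta^{2C_1}$. By \eqref{smooth} with a large exponent $M'$,
$$|\Theta(R)|\lesssim R^{\Delta-1}\log R+R^\Delta\eta^{-M'}\lesssim\eta^{-2}.$$
By \eqref{theta}, $b_J\lesssim\eta^{-2}$. \qed

\section{Convergence to the GFF}\label{S5}

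In this section we integrate the expansion against a test function and prove Theorem \ref{main}(a). Fix an even $k$ and take $\varrho=k/(k-1)$.

\subsection{Estimates on one scale}

\begin{lemma}\label{sum}
Let $1\le\eta\le K$. Suppose that the variables $X_x$, $x\in\mathcal J$, satisfy
$$|\nabla_cX_x|\le|c-x-\ii\eta|^{-2},\qquad|\Cov(X_x,B)|\le[B]_{x+\ii\eta}+K^{-1}\|B\|_\varrho\quad\text{for all }B.$$
Then $Y=\int_{\mathcal J}g(x)(X_x-\E X_x)\,dx$ satisfies $\|Y\|_k^2\lesssim\eta^{-1}\log(2K/\eta)\|g\|_{\LL^2}^2$.
\end{lemma}

\begin{proof}
Let $\|g\|_{\LL^2}=1$ and $g_j=\int|g(x)||j-x-\ii\eta|^{-2}dx$. Then $|\nabla Y|_j\lesssim g_j$ and $\|(g_j)\|_{\ell^2}\lesssim1/\eta$. For $B=\bar Y|Y|^{k-2}$ we have $\|B\|_\varrho=\|Y\|_k^{k-1}$ and $\||\nabla B|_j\|_\varrho\lesssim g_j(\|Y\|_k+\eta^{-1})^{k-2}$. Therefore
$$\|Y\|_k^k=\E YB\lesssim(\|Y\|_k+\eta^{-1})^{k-2}\int\sum_{|j|\le N+1}\frac{|g(x)|g_j}{|j-x-\ii\eta|}\,dx+K^{-1/2}\|Y\|_k^{k-1}.$$
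By Schur's test the integral is $O(\eta^{-1}\log(2K/\eta))$, and the claim follows.
\end{proof}

\begin{proposition}\label{scale}
Let $\theta=p/q$, $0<\sigma\le\Delta$ and $\sigma<\frac12$. There is $\epsilon>0$ such that for $1\le\eta\le K$ and $g\in\LL^2(\mathcal J)$,
$$\Big\|\int g(x)\Lambda'(x+\ii\eta)\,dx\Big\|_k\lesssim K^{1/2-\sigma}\eta^{\sigma-1}\big(\eta^{-\epsilon}+(\eta/K)^\epsilon\big)\|g\|_{\LL^2}.$$
\end{proposition}

\begin{proof}
Let $\|g\|_{\LL^2}=1$ and $L=K^\epsilon$. We choose $\epsilon$ small in terms of $C_0$ and $\sigma$, and then $M\ge1/\epsilon$ large.

If $\eta\ge L/L_0$, then by \eqref{smooth} Lemma \ref{sum} applies to a constant multiple of $G(x+\ii\eta)$. Its conclusion suffices when $\epsilon<\frac12-\sigma$.

If $\eta\le L/L_0$, we prove the stronger bound $K^{1/2-\sigma}\eta^{-2}$, using Theorem \ref{OPE}. By Lemma \ref{sum} at height $1$, the remainder $G-\sum_\nu A_\nu V_\nu$ contributes $O(L^{C_0+1}\log K)$. A term with $\nu^2\Delta>\sigma$ contributes $O(L^{C_0+1}K^{1/2-\alpha})$ for some fixed $\alpha\in(\sigma,\frac12)$, by Lemma \ref{chaos}. Both bounds are $O(K^{1/2-\sigma}L^{-2})$ for small $\epsilon$.

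The only remaining case is $\nu=\pm1$ and $\sigma=\Delta$, which forces $pq\ge3$. Then $|A_{\pm1}|\lesssim\eta^{-2}L^{-\Delta}$, and Lemma \ref{chaos} with $\alpha=\Delta$ gives $O(K^{1/2-\sigma}\eta^{-2})$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(a)}
We prove a uniform moment bound and then approximate by polynomials.

\step1 Let $I\subset(-\sqrt s,\sqrt s)$ be a compact interval. We show that
\begin{equation}\label{uniform}
\|X^K(f,s)\|_k\lesssim\|f\|_{H^{-\sigma}}\qquad\text{if }\operatorname{supp}f\subset I.
\end{equation}
For $\sigma=0$ this is Proposition \ref{L2}, so let $\sigma>0$ and $\theta=p/q$. After subtracting a multiple of a fixed smooth bump from $f$ and normalizing, we may assume that $F$ is supported in $I$ and $\|F\|_{H^{1-\sigma}}\le1$. Put $\tilde F=F(\cdot/K)$. Choose $\kappa$ so that $KI$ is at distance $\gtrsim K$ from the complement of $\mathcal J$.

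Let $\varphi$ be smooth and even, equal to $1$ on $[-1,1]$ and to $0$ off $[-2,2]$. Let $\eta_*\in(K/2,K]$ be a power of $2$. Decompose $\tilde F$ using the Fourier multipliers
$$1-\varphi(\xi),\qquad\varphi(\eta\xi)-\varphi(2\eta\xi)\quad(\eta=1,2,4,\dots,\eta_*/2),\qquad\varphi(\eta_*\xi).$$
The last piece contributes $O(1)$ by Proposition \ref{L2}. The piece indexed by $\eta$ equals $\mathsf P_\eta*g_\eta$, where $\mathsf P_\eta$ is the Poisson kernel and $g_\eta$ is the convolution of $\tilde F$ with a fixed Schwartz function dilated to scale $\eta$. Thus
\begin{equation}\label{pieces}
\|g_\eta\|_{\LL^2}\lesssim K^{\sigma-1/2}\eta^{1-\sigma},\qquad\|g_\eta\|_{\LL^2(\R\setminus\mathcal J)}\lesssim K^{1/2}(\eta/K)^2.
\end{equation}

For the first piece $\tilde F_0$ we use that the particles lie in a non-random translate $\mathbb L$ of $q^{-1}\Z$. Since $1-\sigma>\frac12$,
$$\sum_{y\in\mathbb L}|\tilde F_0(y)|^2\lesssim\|\tilde F_0\|_{H^{1-\sigma}}^2\lesssim K^{2\sigma-1}.$$
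Take a smooth function with compact support in $(0,\infty)$ whose translates by $2\pi q\Z$ sum to $1/q$. The real part of its inverse Fourier transform equals $\mathbf 1_{y=0}$ on $q^{-1}\Z$, and has the form $\mathsf P_1*\varphi_1$ with $\varphi_1$ Schwartz. So $\tilde F_0$ agrees on $\mathbb L$ with $\mathsf P_1*g_0$, where $g_0=\sum_{y\in\mathbb L}\tilde F_0(y)\varphi_1(\cdot-y)$. This function satisfies \eqref{pieces} with $\eta=1$, because $\tilde F_0$ decays rapidly away from $KI$.

For real $g$ we have $S(\mathsf P_\eta*g)=-\pi^{-1}\Im\int g(x)\Lambda'(x+\ii\eta)\,dx$. By Proposition \ref{scale}, the part of $g_\eta$ inside $\mathcal J$ contributes $O(\eta^{-\epsilon}+(\eta/K)^\epsilon)$. By Proposition \ref{L2}, the part outside contributes $O(\eta/K)$. Summing over dyadic $\eta$ proves \eqref{uniform}.

\step2 Let $f\in\mathcal T_s^\sigma$. Mollify its singular part, and approximate the result by polynomials in $\LL^2[-1-s,1+s]$. By \eqref{uniform} and Proposition \ref{L2}, we obtain polynomials $f^{(j)}$ with
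$$\lim_j\limsup_K\|X^K(f-f^{(j)},s)\|_k=0\qquad\text{for every }k.$$
By Theorem \ref{DKthm}, the sequences $(\sqrt l\,\mathsf c_l(f^{(j)},s))_{l\ge1}$ are then Cauchy in $\ell^2$. Their limit is $(\sqrt l\,\mathsf c_l(f,s))_{l\geq1}$, since the primitives converge uniformly on $[-\sqrt s,\sqrt s]$. Apply Theorem \ref{DKthm} to the approximations of $f_1,\dots,f_m$ and let $j\to\infty$. \qed

\section{Optimality}\label{S6}

This section proves Theorem \ref{main}(b). Let $\Delta<\sigma<\frac12$, and suppose that the conclusion fails for an interval $I$. By the uniform boundedness principle,
\begin{equation}\label{false}
\|S(F(\cdot/K))\|_2\lesssim\|F\|_{H^{1-\sigma}}\qquad\text{for all $F$ supported in }I.
\end{equation}
We derive a contradiction, separately for irrational and rational $\theta$. Fix a smooth $\varphi\ge0$, supported in $I$ and equal to $1$ in a neighborhood of a smaller interval $I'$. Below $\eta$ is a large constant.

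\subsection{Irrational $\theta$}
Fix $\epsilon\in(0,\sigma/2)$. By Dirichlet's theorem there are arbitrarily large integers $l$ such that some $\delta\in l\theta+\Z$ satisfies $0<|\delta|<1/l$. Take $K=\lceil|\delta|^{-1/\epsilon}\rceil$. Then $|\delta|$ is of order $K^{-\epsilon}$, and $l\le K^\epsilon$.

Let $\mathsf h(y)=\pi^{-1}\E\Im\log\psi(y+\ii\eta)$. By \eqref{local}, $-\mathsf h'$ lies between two positive constants on $\mathcal J$. For $y\in\mathcal J$ we have $\|\Lambda(y+\ii\eta)\|_k\lesssim\log K$, by integrating \eqref{local} up to height $K$ and using Proposition \ref{L2} there. Also, $\pi^{-1}\Im\log\psi(y+\ii\eta)$ differs from $\#\{i:x_i\ge y\}$ by $O(\log K)$. By Markov's inequality and a union bound over integer $y$, with probability $1-O(K^{-10})$,
\begin{equation}\label{good}
|\delta|\,|\mathsf h(y)-i|\le1/6\qquad\text{whenever }y\in\mathcal J\text{ and }|y-x_i|\le1.
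\end{equation}
With $x_0=\theta(n+1)/2-K/2$, define
$$\tilde F(y)=\varphi(y/K)\sin\big(2\pi l(y-x_0)+2\pi\delta\mathsf h(y)\big).$$
Since $x_i\in x_0-i\theta+\Z$, the sine equals $\sin(2\pi\delta(\mathsf h(y)-i))$ at $y=x_i$ and at $y=x_i+1$. On the event \eqref{good} we therefore have, for a constant $\gamma>0$ and every jump $c$,
$$-\sgn(\delta)\nabla_cS(\tilde F)\ge\gamma|\delta|\varphi(c/K)-O(1/K).$$
By \eqref{local} and \eqref{Uhat}, the Stieltjes transform of $K^{-2}\E\sum_cr^+(c)\delta_{c/K}$ tends to $w-\sqrt{w^2-s}$ on an open set. So this measure tends to a multiple of the semicircle law on $[-\sqrt s,\sqrt s]$, and $\E\sum_cr^+(c)\varphi(c/K)\gtrsim K^2$. Now \eqref{ibp} with $g=1$ gives
$$2\theta\,|\E[\Sigma S(\tilde F)]|=\Big|\E\sum_cr^+(c)\nabla_cS(\tilde F)\Big|\gtrsim|\delta|K^2.$$
Hence $\|S(\tilde F)\|_2\gtrsim K^{1-\epsilon}$. On the other hand, $F=\tilde F(K\cdot)$ is bounded and has derivative $O(lK)$, so $\|F\|_{H^{1-\sigma}}\lesssim K^{(1+\epsilon)(1-\sigma)}$. This contradicts \eqref{false}.

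\subsection{Rational $\theta$}
Let $\theta=p/q$ and $\sS=\Sigma/K$. Call a variable $X$ \emph{$J$-small} if $|\Cov(X,\sS^j)|\lesssim K^{-\sigma}$ for $1\le j\le J$. We show that \eqref{false} makes $G$ small, and that this property spreads to $V_1$, where it fails.

\step1 Fix a large integer $J$. For $g\in\LL^2(KI')$ the function $F(u)=\int g(x)(x+\ii\eta-Ku)^{-1}dx$ satisfies $\|\varphi F\|_{H^{1-\sigma}}\lesssim K^{1/2-\sigma}\|g\|$. The function $(1-\varphi)F$ has derivative $O(\|g\|)$. By \eqref{false} and Proposition \ref{L2}, $\|\int g(x)\Lambda'(x+\ii\eta)\,dx\|_2\lesssim K^{1/2-\sigma}\|g\|$. By duality,
$$\sum_{j\le J}\int_{KI'}|\Cov(G(x+\ii\eta),\sS^j)|^2dx\lesssim K^{1-2\sigma}.$$
So there is $x\in KI'$ for which $G(x+\ii\eta)$ is $J$-small. We fix this $x$, use the notation of Section \ref{S4}, and put $z=x-\frac12+\ii\eta$.

Let $\mathcal AX=K^{-1}\sum_cr^+(c)\nabla_cX$. For a polynomial $P$, \eqref{ibp} and \eqref{hat} give $\E[P(\sS)\mathcal AX]=\E[\tilde P(\sS)X]$, where
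$$\tilde P(y)=P(y-K^{-1})\Big(\frac{\sa^2}{2K}+\theta y\Big)-P(y)\Big(\frac{\sa^2}{2K}-\theta y\Big).$$
The coefficients of $\tilde P$ are bounded, and taking $X=1$ shows that $\E\tilde P(\sS)=0$. Thus $\mathcal A$ maps $J$-small variables to $(J-1)$-small ones.

\step2 Let $v_{ij}=(j-1)\theta-(i-1)$. For a Young diagram $\mu$ of bounded size put
$$U_\mu(z)=\prod_{(i,j)\in\mu}\frac{U(z+v_{ij})}{N_x},\qquad Y_\mu=U_\mu(z+1)-U_\mu(z).$$
We claim that $Y_\mu$ is $(J-|\mu|)$-small if $\mu$ does not contain the box $(p+1,q+1)$. For the empty diagram this is trivial. For one box it follows from $K\mathcal AG(x+\ii\eta)=U(z)-U(z+1)-1$.

By \eqref{jump}, a jump multiplies $U_\mu(z)$ by a product that telescopes to
$$\phi_\mu(c)=(c-z)\prod_{(i,j)\text{ removable}}(c-z-v_{i+1,j+1})\Big/\prod_{(i,j)\text{ addable}}(c-z-v_{ij}).$$
Let $\mu^+$ be obtained from $\mu\neq\emptyset$ by adding a box $(i,j)$, and let $v=v_{ij}$. If $\mu^+$ avoids $(p+1,q+1)$, then $v\ne0$. Consider
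$$g(c)=\frac{c-z}{(c-z-v)\phi_\mu(c)}-1,\qquad g(c)\phi_\mu(c)=\frac v{c-z-v}-(\phi_\mu(c)-1).$$
The function $g$ vanishes at infinity. Its poles are simple and lie at $z+v_{i'+1,j'+1}$, for the removable boxes $(i',j')$. By \eqref{prod},
$$D(z+v_{i'+1,j'+1})\,U(z+v_{i'j'})=N_x^2(1+O(1/K)).$$
Apply \eqref{ibp} with this $g$ and $X=U_\mu(z)P(\sS)$. A jump changes $\sS$ by $1/K$, so \eqref{hat} and Proposition \ref{apriori} give
$$\E\Big[P(\sS)\Big(vU_{\mu^+}(z)+\frac K{N_x}\mathcal AU_\mu(z)+\sum_{\mu^-}k_{\mu^-}U_{\mu^-}(z)\Big)\Big]=O(1/K).$$
Here $\mu^-$ runs over $\mu$ and the diagrams obtained by removing one box, and the coefficients $k_{\mu^-}$ are bounded and non-random. The relation holds at $z+1$ with the same coefficients, since replacing $z$ by $z+1$ changes them by $O(1/K)$. Subtracting the two relations proves the claim by induction.

\step3 Let $\zeta^\circ=\zeta^\circ(z-x)$ be as in \eqref{string}, and $\mathbf 1=(1,\dots,1)$. If $\mu$ contains $(p,q)$ but not $(p+1,q+1)$, let
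$$\zeta^\mu=\zeta^\circ+(\theta\mu_1,\dots,\theta\mu_p,\ p-\mu_1',\dots,p-\mu_q'),$$
where $\mu'$ is the conjugate diagram. Repeated use of \eqref{shift} gives $\Psi(\zeta^\mu)=\pm\Psi_*(\zeta^\circ)U_\mu(z)(1+O(1/K))$. The same holds, with the same sign, after translation by $\mathbf 1$. By Step 2, for $|\mu|<J$ the function
$$F(\zeta)=\E\Big[\sS\Big(\frac{\Psi(\zeta+\mathbf 1)}{\Psi_*(\zeta^\circ+\mathbf 1)}-\frac{\Psi(\zeta)}{\Psi_*(\zeta^\circ)}\Big)\Big]$$
is $O(K^{-\sigma})$ at $\zeta^\mu$.

Fix $\mu$ whose first $p$ rows and first $q$ columns are long and have widely spaced lengths. Then $d(\zeta^\mu)\ge2d_0$, and all vertices of the cube at $\zeta^\mu$ come from diagrams of the same kind. We take $J>|\mu|+m$. Let $L=K^\epsilon$ with $\epsilon$ small, and $M\ge1/\epsilon$, so that $\cN(\sS)\lesssim K^{-1}\log K$. The operators $\mathcal M_{a,\mathcal I}$ commute with translation by $\mathbf 1$. Lemmas \ref{system} and \ref{control} therefore give
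\begin{equation}\label{far}
|F(\zeta)|\lesssim L^{C_0}K^{-\sigma}\sw(\zeta)\qquad\text{for }\zeta=\zeta^0+\ii L\sft,\quad\sft\in\{\pm1\}^m.
\end{equation}

Choose $0\le k<p$ and $1\le l\le q$ with $pl-qk=1$. Let $\sft$ have $k$ minus signs among its first $p$ entries and $l$ among its last $q$. Then $\Phi_\zeta$ has charge $1/q$ in the upper half-plane. By \eqref{response},
$$\E[\sS\Phi_{\zeta+\mathbf 1}]=(1+O(1/L))\,\E[\sS\Phi_\zeta]+O(L^{C_0}\cN(\sS)).$$
By \eqref{star},
$$\frac{\Psi_*(\zeta+\mathbf 1)\Psi_*(\zeta^\circ)}{\Psi_*(\zeta)\Psi_*(\zeta^\circ+\mathbf 1)}=e^{2\ii(k\chi/\theta+l(\pi-\chi))}+O(1/\eta)=e^{-2\ii\chi/p}+O(1/\eta).$$
For a large constant $\eta$ this ratio is bounded away from $1$. So \eqref{far} and \eqref{size} give $|\E[\sS\Phi_\zeta]|\lesssim L^{C_0}K^{-\sigma}$. By Lemma \ref{charge},
\begin{equation}\label{upper}
|\E[\sS V_1(x+\ii L)]|\lesssim L^{C_0}K^{-\sigma}.
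\end{equation}

\step4 By Proposition \ref{L2}, $\|\Lambda(x+\ii R)\|_2\lesssim K/R$. Hence $|\E V_1(x+\ii R)|\ge\frac12$ when $R$ is a large constant multiple of $K$. Lemma \ref{flow} with $\nu'=0$ then gives $|\E V_1(x+\ii L)|\gtrsim K^{-\Delta}$. Since $\Im Q(x+\ii L)\gtrsim K$, \eqref{sigma} yields
$$|\E[\sS V_1(x+\ii L)]|\gtrsim K^{-\Delta}.$$
This contradicts \eqref{upper} once $C_0\epsilon<\sigma-\Delta$, and the proof of Theorem \ref{main} is complete. \qed

\end{document}
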